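# A Kleene–Salomaa Theorem for Bisimilarity: Milner's Proof System with Synchronising Parallel Composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner (1984) interpreted regular expressions as processes, observed that they fail to denote some finite process graphs modulo bisimilarity, and proposed a proof system whose only fixed-point rule, RSP\*, solves one equation in one unknown. Grabmayer showed that this rule amounts to coinduction over graphs with a hierarchical loop structure, and later proved the system complete. Adding parallel composition with synchronisation makes every finite process graph expressible, and so destroys the structure on which that proof rests.

We prove that RSP\* nevertheless remains sufficient. Milner's system, extended by finitely many equation schemes and no further rule, is complete for bisimilarity of regular expressions with synchronising parallel composition. This axiomatises all finite-state processes without recursion binders or a rule for systems of equations, and it covers ACP with unrestricted Kleene star. The language has an unbounded supply of auxiliary actions. We show that this is unavoidable: no finite set of finite-state operators, sequential or parallel, expresses all finite process graphs over two letters. For graphs of bounded out-degree, a finite set does suffice.

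## 1 Introduction

Two theorems underlie the algebra of regular languages. By Kleene's theorem, regular expressions denote all finite automata. By Salomaa's theorem [20], a few equations and one fixed-point rule prove all valid identities between them. Milner [18] asked what remains of this when automata are compared by bisimilarity. He showed that Kleene's theorem fails, and adapted Salomaa's axioms to a system $\mathsf{Mil}$ with the rule
$$\frac{e=f\cdot e+g}{e=f^*\cdot g}\quad \mathrm{RSP}^*\qquad\text{(if $f$ does not terminate immediately).}$$
Completeness of $\mathsf{Mil}$ was proved by Grabmayer [12], following his work with Fokkink on the 1-free fragment [13].

Our starting point is Grabmayer's analysis of RSP\* in [11]. Over the equational part of $\mathsf{Mil}$, the rule has exactly the power of coinductive proofs whose graphs have the *loop existence and elimination property* (LEE). Coinductive proofs of arbitrary shape correspond instead to the rule USP, which asserts unique solvability of guarded systems with any number of unknowns. Completeness of $\mathsf{Mil}$ thus exploits the limited expressiveness of regular expressions.

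Communication removes this limitation. Bergstra, Bethke and Ponse [5] introduced the process algebra ACP with Kleene star. Baeten, Luttik, Muller and van Tilburg [4] proved that, with the constant 1 and enough auxiliary actions, it expresses every finite process graph. RSP\* is used as a proof principle in this setting [6, 7]. But the completeness results known to us that combine iteration with parallel composition, without a principle such as USP, stop at van Glabbeek's theorem for *flat* iteration [10], where loop bodies are sums of actions. Neither established method extends. The graphs need not have LEE, and Salomaa's elimination of unknowns requires left distributivity, which is unsound.

We add a general synchronising parallel composition to regular expressions, and extend $\mathsf{Mil}$ by finitely many equation schemes to a system $\mathsf{pMil}$. In the new schemes the star is applied only to sums of actions.

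**Theorem A.** *Parallel star expressions denote exactly the finite process graphs modulo bisimilarity. Two of them are bisimilar if and only if they are provably equal in $\mathsf{pMil}$.*

The first sentence is essentially the result of [4]; the second is new. An example shows how one unknown can do the work of several. The graph
$$X=1+a\cdot Y,\qquad Y=1+b\cdot X$$
is not denoted by any regular expression (see [11]). With $\sqcap$ for lock-step product, its vertices are denoted by
$$x:=(a(1+b))^*\sqcap(1+a)(b(1+a))^*,\qquad y:=(b(1+a))^*\sqcap(1+b)(a(1+b))^*.$$
Let $\lambda$ rename both letters to $c$. Then $x[\lambda]$ is bisimilar to $c^*$. The equation $x[\lambda]=1+c\cdot y[\lambda]$ is not yet a premise for RSP\*. However, $y$ is the image of $x$ under the swap of $a$ and $b$, and swapping followed by $\lambda$ is just $\lambda$. So $y[\lambda]=x[\lambda]$ follows by composing renamings, and RSP\* applies.

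In general we name the edges of a graph by auxiliary actions, and write the graph as a renamed product of two-state constraints. A bisimulation amounts to adding and erasing deterministic observers, and each observer is simulated by a cascade of group automata and reset automata. The group automata are erased by the symmetry argument above, and the reset automata directly by RSP\*.

The auxiliary actions make the signature infinite, whereas Kleene needed only three operators. Our second theorem shows that a better choice of operators cannot avoid this. It concerns *finite-state operators* (Definition 6.2), which include choice, sequencing, iteration, parallel composition, encapsulation, renaming, priorities and interrupts.

**Theorem B.** *For every finite set of finite-state operators over a finite action set containing $a$ and $b$, there is a finite process graph over $\{a,b\}$ that is bisimilar to no closed term.*

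For sequential operators, limitations of this kind are due to Sewell [21] and, for multi-exit iteration, to Aceto and Fokkink [2]. With communication a different obstruction is needed, because one finite signature then expresses all graphs of a given out-degree (Proposition 6.1). We find it in the amount of information that a subterm can exchange with its context in one step.

Throughout, we consider closed expressions and strong bisimilarity. Derivations in $\mathsf{pMil}$ may use parallel operators and actions that do not occur in their conclusion. Theorem A therefore does not imply the theorem of [12], nor does its proof use it.

Several ingredients are classical. Our parallel operator, and its decomposition into product and relabelling, follow Arnold and Nivat [3] and Winskel [22]. The normal form adapts the representation of regular languages as images of local languages, and the observers are history variables [1]. The cascade decomposition is the elementary permutation–reset form [23] of the Krohn–Rhodes theorem [16], which also underlies the completeness proofs of Krob [15] and Ésik [9]. Axiom (X) below is a case of the exchange law [14] and of the law of communication-closed layers [8]. Theorem B uses rectangles and fooling sets from communication complexity [17].

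## 2 Process semantics for parallel star expressions, and the proof system

An *alphabet* is a finite set not containing the reserved symbols $\triangleright,\triangleleft,\bullet$. We identify functions with their graphs, and write $R;S$ for the relation "first $R$, then $S$". For a condition $C$, let $\chi(C)$ be the expression $1$ if $C$ holds, and $0$ otherwise.

A *chart* $G$ over $A$ is a finite directed multigraph with edge set $E$, maps $\mathrm{src}$ and $\mathrm{tgt}$, a labelling $\lambda:E\to A$, a start vertex, and a set of *terminating* vertices, written $v{\downarrow}$. By $G_v$ we mean $G$ with start vertex $v$. Bisimilarity, written $\sim$, requires related vertices to agree on termination.

**Definition 2.1 (parallel star expressions).** The expressions over $A$ are defined, simultaneously for all alphabets, by
$$e::=0\mid 1\mid a\mid e+e\mid e\cdot e\mid e^*\mid f\parallel_\Gamma g .$$
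Here $a\in A$, the expressions $f,g$ are over arbitrary alphabets $B,C$, and $\Gamma$ is a relation from
$$B\otimes C:=(B\times\{\bullet\})\cup(\{\bullet\}\times C)\cup(B\times C)$$
to $A$. A set of letters used as an expression stands for the sum of its elements.

**Definition 2.2 (chart interpretation).** The expressions $1$ and $e^*$ terminate. A sum terminates if one argument does. Sequential and parallel compositions terminate if both arguments do. Transitions are generated by $a\xrightarrow{a}1$ and the following rules.

- If $e\xrightarrow{a}e'$, then $e+f\xrightarrow{a}e'$, $\;f+e\xrightarrow{a}e'$, $\;e\cdot f\xrightarrow{a}e'\cdot f$, and $e^*\xrightarrow{a}e'\cdot e^*$. If also $f{\downarrow}$, then $f\cdot e\xrightarrow{a}e'$.
- If $(b,c)\,\Gamma\,a$, $f\xrightarrow{b}f'$ and $g\xrightarrow{c}g'$, then $f\parallel_\Gamma g\xrightarrow{a}f'\parallel_\Gamma g'$. In these premises, $h\xrightarrow{\bullet}h'$ means that $h'$ is $h$.

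The chart $\mathcal C(e)$ consists of the expressions reachable from $e$. It is finite, by induction on $e$.

The merge of ACP with communication function $\gamma$ is obtained by relating $(a,\bullet)$ and $(\bullet,a)$ to $a$, and $(a,b)$ to $\gamma(a,b)$ where defined. The parallel operators of CCS and CSP are obtained similarly. We use three abbreviations, for $e,f$ over $A$.

- The *product* $e\sqcap f$ is $e\parallel_\Gamma f$, where $\Gamma$ relates $(a,a)$ to $a$.
- For $R\subseteq A\times B$, the *renaming* $e[R]$, over $B$, is $e\parallel_\Gamma 1$. Here $1$ is over the empty alphabet, and $\Gamma$ relates $(a,\bullet)$ to $b$ if $a\,R\,b$. Encapsulation is a special case.
- For $I$ disjoint from $A$, the *padding* $e{\uparrow}I$, over $A\cup I$, is $e\parallel_\Gamma(1+A\cdot(A\cup I)^*)$. Here $\Gamma$ relates $(a,a)$ to $a\in A$, and $(\bullet,i)$ to $i\in I$. This process behaves like $e$, except that after its first step it may always idle with actions from $I$.

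Postfix operators bind most strongly, followed by $\cdot$, then $\sqcap$, then $+$.

**Definition 2.3 (the system $\mathsf{pMil}$).** The rules are those of equational logic and RSP\*. Milner's axioms state that $+$ is associative, commutative and idempotent with unit $0$, that $\cdot$ is associative with unit $1$, and that
$$0\cdot e=0,\qquad (e+f)\cdot g=e\cdot g+f\cdot g,\qquad e^*=1+e\cdot e^*,\qquad e^*=(1+e)^*.$$
We add all well-formed instances of the following schemes. In them $\varphi$ is a total function between alphabets, and $\Phi$ is a renaming or a padding.

- **(P1)** $\sqcap$ is associative and commutative, and $e\sqcap A^*=e$ for $e$ over $A$.
- **(P2)** $(e+f)\sqcap g=e\sqcap g+f\sqcap g$, $\quad0\sqcap e=0$, $\quad1\sqcap1=1$, $\quad1\sqcap a\cdot e=0$, $\quad a\cdot e\sqcap a\cdot f=a\cdot(e\sqcap f)$, and $a\cdot e\sqcap b\cdot f=0$ for $a\ne b$.
- **(H)** $\Phi$ preserves $0$, $1$, $+$ and $\cdot$. Also $a[R]=\sum_{aRb}b$ and $a{\uparrow}I=a\cdot I^*$.
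- **(R1)** $e[R][S]=e[R;S]$.
- **(R2)** $(e\sqcap f)[\varphi^{-1}]=e[\varphi^{-1}]\sqcap f[\varphi^{-1}]$.
- **(R3)** $(e[\varphi^{-1}]\sqcap f)[\varphi]=e\sqcap f[\varphi]$.
- **(I)** $(e\sqcap f){\uparrow}I=e{\uparrow}I\sqcap f{\uparrow}I$ and $e[R]{\uparrow}I=(e{\uparrow}I)[R\cup\mathrm{id}_I]$.
- **(X)** If $j,k$ are the inclusions of disjoint alphabets $A,B$ into $A\cup B$, then
$$(e\sqcap e')[j]\cdot(f\sqcap f')[k]=e[j]\cdot f[k]\ \sqcap\ e'[j]\cdot f'[k].$$
- **(D)** Let $f,g$ be over $B,C$. Put $I=B\times\{\bullet\}$ and $J=\{\bullet\}\times C$. With the projections $p:(B\otimes C)\setminus J\to B$ and $q:(B\otimes C)\setminus I\to C$,
$$f\parallel_\Gamma g=\bigl(J^*\cdot(f[p^{-1}]{\uparrow}J)\ \sqcap\ I^*\cdot(g[q^{-1}]{\uparrow}I)\bigr)[\Gamma].$$

**Proposition 2.4.** *$\mathsf{pMil}$ is sound for bisimilarity.*

The verification is in the appendix. From here to the end of Section 5, equality between expressions means provable equality in $\mathsf{pMil}$. Milner's axioms give $f^*\cdot g=f\cdot(f^*\cdot g)+g$. So for non-terminating $f$, the equations $x=f\cdot x+g$ and $x=f^*\cdot g$ are interderivable.

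Call an expression *sequential* if it contains no $\parallel$, and no star in it has a terminating body.

**Lemma 2.5.** *If $e$ is sequential, then $\Phi(e)$ equals the sequential expression obtained by replacing each letter as prescribed by (H).*

*Proof.* Use induction on $e$ and (H). For a star, $\Phi(f^*)=\Phi(f)\cdot\Phi(f^*)+1$, and RSP\* gives $\Phi(f^*)=\Phi(f)^*$. ∎

## 3 From charts to expressions

We first treat processes whose state is determined by the last action performed.

**Definition 3.1 (tables and solutions).** A *table* over $A$ is a set $F\subseteq(A\cup\{\triangleright\})\times(A\cup\{\triangleleft\})$. It lists forbidden successions, with $\triangleright$ for the start and $\triangleleft$ for termination. It is *simple* if it has the form $S\times T$.

A *$g$-solution* of $F$ is a family $(x_s)_{s\in A\cup\{\triangleright\}}$ of expressions, over an alphabet containing $A$, such that
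$$x_s=\chi\bigl((s,\triangleleft)\notin F\bigr)\cdot g+\sum_{a\in A,\ (s,a)\notin F}a\cdot x_a .$$
A *solution* is a $1$-solution.

**Lemma 3.2.** *Every simple table $S\times T$ has a solution by sequential expressions $N_s(S,T)$. Every $g$-solution $x$ of it satisfies $x_s=N_s(S,T)\cdot g$.*

*Proof.* Partition $A$ into
$$P=(A\cap S)\setminus T,\quad Q=A\setminus(S\cup T),\quad P'=A\cap S\cap T,\quad Q'=(A\cap T)\setminus S.$$
The right-hand side in Definition 3.1 depends only on whether $s\in S$. Thus $x$ is a $g$-solution exactly if there are $u,v$ with $x_s=u$ for $s\in S$, with $x_s=v$ for $s\notin S$, and with
$$u=\chi(\triangleleft\notin T)\cdot g+P\cdot u+Q\cdot v,\qquad v=u+\chi(\triangleleft\in T)\cdot g+P'\cdot u+Q'\cdot v .$$

If $\triangleleft\notin T$, put $h:=Q'^*\cdot(1+P')$, $\;U:=(P+Q\cdot h)^*$ and $V:=h\cdot U$. The second equation is equivalent to $v=h\cdot u$. Given this, the first is equivalent to $u=U\cdot g$.

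If $\triangleleft\in T$, put $h:=P^*\cdot Q$, $\;V:=((1+P')\cdot h+Q')^*$ and $U:=h\cdot V$. The first equation is equivalent to $u=h\cdot v$. Given this, the second is equivalent to $v=V\cdot g$.

No star body here terminates. In both cases the two equations are equivalent to $u=U\cdot g$ and $v=V\cdot g$. Let $N_s(S,T)$ be $U$ if $s\in S$, and $V$ otherwise. ∎

For an arbitrary table $F$, let $S_t:=\{s\mid(s,t)\in F\}$, and define
$$K_s(F):=\mathop{\sqcap}_{t\in A\cup\{\triangleleft\}}N_s(S_t,\{t\}),\qquad K(F):=K_\triangleright(F).$$
A function $\varphi:B\to A$ is extended by fixing $\triangleright$ and $\triangleleft$, and we put $\varphi^{-1}F:=\{(s,t)\mid(\varphi s,\varphi t)\in F\}$.

**Lemma 3.3.** *Let $F,F'$ be tables over $A$.*

1. *The family $K_s(F)$ is a solution of $F$.*
2. *$K(S\times T)=N_\triangleright(S,T)$.*
3. *$K(F)\sqcap K(F')=K(F\cup F')$.*
4. *$K(F)[\varphi^{-1}]=K(\varphi^{-1}F)$.*
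5. *If $j:B\to A$ is an inclusion and $F\supseteq(B\cup\{\triangleright\})\times(A\setminus B)$, then $K(F)=K(j^{-1}F)[j]$.*

*Proof.* By (P1) and (P2), if $x$ solves $F$ and $y$ solves $F'$, then $(x_s\sqcap y_s)_s$ solves $F\cup F'$. This gives (1), and Lemma 3.2 then gives (2). For the same reasons,
$$N_\triangleright(S,\{t\})\sqcap N_\triangleright(S',\{t\})=N_\triangleright(S\cup S',\{t\}).$$
Taking the product over $t$ gives (3).

By (H), if $x$ solves $F$, then $(x_{\varphi s}[\varphi^{-1}])_s$ solves $\varphi^{-1}F$. Preimages of simple tables are simple. So Lemma 3.2 gives $N_\triangleright(S_t,\{t\})[\varphi^{-1}]=K(\varphi^{-1}(S_t\times\{t\}))$, and (4) follows by (R2) and (3).

For the simple table in (5), the proof of Lemma 3.2 has $P=B$ and $Q=\emptyset$. Its expression $N_\triangleright$ therefore equals $B^*[j]$, by Lemma 2.5. Now (2), (3), (R3) and (4) give
$$K(F)=K(F)\sqcap B^*[j]=(K(F)[j^{-1}]\sqcap B^*)[j]=K(j^{-1}F)[j].\qquad∎$$

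**Definition 3.4 (canonical expressions).** Let $G$ be a chart with edge set $E$ and labelling $\lambda$. Let $\mathrm{tgt}(\triangleright)$ be its start vertex. The table $F_G$ over $E$ contains $(s,e)$ if $\mathrm{tgt}(s)\neq\mathrm{src}(e)$, and $(s,\triangleleft)$ if $\mathrm{tgt}(s)$ does not terminate. The *canonical expression* of $G$ is
$$\langle G\rangle:=K(F_G)[\lambda].$$

The product $G\times H$ has pairs of vertices as vertices, and pairs of equally labelled edges as edges. A pair terminates if both members do. The chart $G[R]$ replaces each edge $e$ by edges $(e,b)$ with label $b$, one for each $b$ with $\lambda(e)\,R\,b$.

**Lemma 3.5.**

1. *$\langle G_v\rangle=\chi(v{\downarrow})+\sum_{\mathrm{src}(e)=v}\lambda(e)\cdot\langle G_{\mathrm{tgt}(e)}\rangle$. Consequently $\langle G\rangle\sim G$.*
2. *$\langle G\rangle[R]=\langle G[R]\rangle$ and $\langle G\rangle\sqcap\langle H\rangle=\langle G\times H\rangle$.*
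3. *Up to provable equality, $\langle G\rangle$ is unchanged by isomorphism, by duplication of edges, and by restriction to a successor-closed set of vertices containing the start vertex.*

*Proof.* (1) The tables of $G_v$ and $G_{\mathrm{tgt}(e)}$ agree in the rows indexed by $E$, and row $e$ of the first is row $\triangleright$ of the second. The expressions $U,V$ of Lemma 3.2 do not depend on whether $\triangleright\in S$. Hence $K_e(F_{G_v})$ and $K(F_{G_{\mathrm{tgt}(e)}})$ are the same expression. The equation follows from Lemma 3.3(1) and (H). By soundness, $\{(f,v)\mid f\sim\langle G_v\rangle\}$ is then a bisimulation.

(2) Let $p(e,b)=e$, and let $\lambda'$ be the labelling of $G[R]$. Then $\lambda;R=p^{-1};\lambda'$ and $F_{G[R]}=p^{-1}F_G$. Apply (R1) and Lemma 3.3(4).

For the product, let $\mu$ be the labelling of $H$, and let $p,q$ be the projections on the edges of $G\times H$. Then $\lambda;\mu^{-1}=p^{-1};q$ and $F_{G\times H}=p^{-1}F_G\cup q^{-1}F_H$. By (R1), (R3) and Lemma 3.3,
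$$\begin{aligned}K(F_G)[\lambda]\sqcap K(F_H)[\mu]&=\bigl(K(F_G)[p^{-1}][q]\sqcap K(F_H)\bigr)[\mu]\\&=\bigl(K(F_G)[p^{-1}]\sqcap K(F_H)[q^{-1}]\bigr)[q][\mu]=\langle G\times H\rangle.\end{aligned}$$

(3) If $G'$ arises by isomorphism or duplication, there is a surjection $\varphi$ on edges with $F_{G'}=\varphi^{-1}F_G$, and $G'$ has labelling $\varphi;\lambda$. So $\langle G'\rangle=K(F_G)[\varphi^{-1};\varphi;\lambda]=\langle G\rangle$. For restriction, apply Lemma 3.3(5) to the set of edges whose source is retained. ∎

## 4 From bisimulations to derivations

In this section we show that bisimilar charts have provably equal canonical expressions.

An *automaton* over $A$ is a chart in which every vertex $q$ terminates and has exactly one $a$-edge for each $a\in A$. We write $q\cdot a$ for its target. Every automaton $M$ is bisimilar to $A^*$. We call $M$ *erasable* if $\langle M\rangle=A^*$.

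Let $G$ be a chart, and let $M$ be an automaton over the *edge set* of $G$. The *cascade* $G\ltimes M$ has vertices $(v,q)$, which terminate if $v$ does, and starts in the pair of start vertices. For every edge $e$ from $v$ it has an edge
$$(v,q)\xrightarrow{\lambda(e)}(\mathrm{tgt}(e),\,q\cdot e).$$
If $G$ is an automaton, so is $G\ltimes M$.

**Lemma 4.1.**

1. *If all $\langle M_q\rangle$ are provably equal, then $M$ is erasable.*
2. *If $M$ is erasable, then $\langle G\ltimes M\rangle=\langle G\rangle$.*
3. *Let $C,M$ be automata over $A$, with $C$ erasable. If the state of $M$ after reading a word is a function of the state of $C$ after that word, then $M$ is erasable.*

*Proof.* (1) By Lemma 3.5(1), the common value $x$ satisfies $x=A\cdot x+1$. Apply RSP\*.

(2) Let $G^\sharp$ be $G$ with every edge labelled by itself. Then $G\ltimes M$ is isomorphic to $(G^\sharp\times M)[\lambda]$. By Lemma 3.5 and (P1),
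$$\langle G\ltimes M\rangle=(\langle G^\sharp\rangle\sqcap E^*)[\lambda]=\langle G\rangle.$$

(3) The reachable parts of $M\times C$ and $C$ are isomorphic. Hence $\langle M\rangle=\langle M\rangle\sqcap\langle C\rangle=\langle M\times C\rangle=\langle C\rangle=A^*$. ∎

**Proposition 4.2.** *Every automaton is erasable.*

*Proof.* Let $M$ have state set $Q$ and start state $q_0$. Each step below is proved for all alphabets.

*Step 1: every letter acts as the identity or as a constant.* Let $I$ be the set of letters acting as the identity. By Lemma 3.5(1), $\langle M_q\rangle=I\cdot\langle M_q\rangle+g$, where $g$ does not depend on $q$. By RSP\*, all $\langle M_q\rangle$ equal $I^*\cdot g$. Apply Lemma 4.1(1).

*Step 2: every letter acts as a permutation or as a constant.* Let $\pi_a$ be the action of $a$ if this is a permutation, and the identity otherwise. Let $C$ be the automaton whose states are the permutations of $Q$, with start state $\mathrm{id}$ and $\sigma\cdot a:=\pi_a\circ\sigma$. For each permutation $\tau$, the map $\sigma\mapsto\sigma\circ\tau$ is an isomorphism from $C_{\mathrm{id}}$ to $C_\tau$. So $C$ is erasable, by Lemmas 3.5(3) and 4.1(1).

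Let $Z$ be the following automaton over the edges $(\sigma,a)$ of $C$, with states $Q$ and start state $q_0$. If $a$ is a permutation, $(\sigma,a)$ acts as the identity. Otherwise $a$ has a constant value $c$, and $(\sigma,a)$ acts as the constant $\sigma^{-1}(c)$. By Step 1 and Lemma 4.1(2), $C\ltimes Z$ is erasable. Whenever it is in state $(\sigma,r)$, the automaton $M$ is in state $\sigma(r)$. Apply Lemma 4.1(3).

*Step 3: the general case.* We use induction on $n=|Q|$. The case $n=1$ is Lemma 4.1(1).

For $n>1$, define an automaton $C$ on $Q$ that tracks a state in which $M$ is *not*. It starts in a state other than $q_0$. A letter that permutes $Q$ acts as in $M$. Any other letter acts as a constant outside its image in $M$. If $C$ and $M$ are in different states, they remain so after each letter. By Step 2, $C$ is erasable.

Choose bijections $\beta_p:\{1,\dots,n-1\}\to Q\setminus\{p\}$. Define an automaton $Z$ on $\{1,\dots,n-1\}$ over the edges of $C$, in which the edge $p\xrightarrow{a}p'$ acts by
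$$i\mapsto\beta_{p'}^{-1}\bigl(\beta_p(i)\cdot a\bigr).$$
Here $\beta_p(i)\cdot a$ is computed in $M$. Start $Z$ in $\beta_{p_0}^{-1}(q_0)$, where $p_0$ is the start state of $C$. By induction $Z$ is erasable, and hence so is $C\ltimes Z$. Whenever this cascade is in state $(p,i)$, the automaton $M$ is in state $\beta_p(i)$. Apply Lemma 4.1(3). ∎

**Proposition 4.3.** *If $G\sim H$, then $\langle G\rangle=\langle H\rangle$.*

*Proof.* Let $J$ be the subchart of $G\times H$ induced by the pairs of bisimilar vertices. By symmetry it suffices to prove $\langle J\rangle=\langle G\rangle$.

The projection $h:J\to G$ preserves and reflects termination. It maps the edges leaving a vertex $u$ *onto* those leaving $h(u)$. Let $m$ exceed the number of edges of $J$. Form $G'$ by replacing each edge $e$ of $G$ with copies $(e,1),\dots,(e,m)$. For each vertex $u$ of $J$ and each edge $e$ leaving $h(u)$, choose a surjection $i\mapsto\ell(u,e,i)$ from $\{1,\dots,m\}$ onto the edges that leave $u$ and project to $e$.

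Let $M$ be the automaton over the edges of $G'$ that has the vertices and start vertex of $J$, with
$$u\cdot(e,i):=\begin{cases}\mathrm{tgt}(\ell(u,e,i))&\text{if }\mathrm{src}(e)=h(u),\\ u&\text{otherwise.}\end{cases}$$
The vertices $(h(u),u)$ of $G'\ltimes M$ include the start vertex and are closed under successors. They form a copy of $J$ with some edges duplicated. By Lemma 3.5(3), Proposition 4.2 and Lemma 4.1(2),
$$\langle J\rangle=\langle G'\ltimes M\rangle=\langle G'\rangle=\langle G\rangle.\qquad∎$$

## 5 From expressions to canonical expressions

Call an expression *representable* if it provably equals $\langle G\rangle$ for some chart $G$. It remains to show that all expressions are representable. The main case is sequential composition.

**Lemma 5.1.** *For every table $F$ over $A$, the expression $K(F)$ is representable.*

*Proof.* Let $M$ be the automaton with states $A\cup\{\triangleright\}$, start state $\triangleright$, and edges $(s,a)$ from $s$ to $a$ with label $\lambda(s,a)=a$. It is erasable. So (R3) and Lemma 3.3 give
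$$K(F)=K(F)\sqcap K(F_M)[\lambda]=K(F^+)[\lambda],\qquad\text{where }F^+:=\lambda^{-1}F\cup F_M .$$
The table $F^+$ contains $(r,(s,a))$ exactly if $\mathrm{tgt}(r)\ne s$ or $(s,a)\in F$. It contains $(r,\triangleleft)$ exactly if $(\mathrm{tgt}(r),\triangleleft)\in F$.

In particular, the edges $(s,a)\in F$ are always forbidden, so Lemma 3.3(5) removes them. What remains is $F_G$, where $G$ is $M$ without these edges and with $s{\downarrow}$ iff $(s,\triangleleft)\notin F$. Thus $K(F)=\langle G\rangle$. ∎

**Lemma 5.2.** *If $e$ and $f$ are representable, so is $e\cdot f$.*

*Proof.* Let $e=K(F_G)[\lambda]$ and $f=K(F_H)[\mu]$. We may assume that $G,H$ have disjoint edge sets $A,B$, with inclusions $j,k$ into $A\cup B$. By (H) and (R1),
$$e\cdot f=\bigl(K(F_G)[j]\cdot K(F_H)[k]\bigr)[\lambda\cup\mu].$$
Insert units $A^*$ and $B^*$ by (P1), apply (X) repeatedly, and remove the inclusions by Lemma 2.5. The expression in parentheses becomes a $\sqcap$-product of factors of two kinds:

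- $N_\triangleright(S,T)\cdot B^*$, for a simple table over $A$;
- $A^*\cdot N_\triangleright(S,T)$, for a simple table over $B$.

By Lemmas 5.1 and 3.5(2), it suffices to write each factor as $K(F)$ for a table $F$ over $A\cup B$. In both cases let $x_s:=K_s(F)$.

*First kind.* Let $T'$ be $T\cup B$ if $\triangleleft\in T$, and $T$ otherwise. Put $F:=(S\times T')\cup(B\times A)$. All $x_b$ with $b\in B$ equal $g:=1+\sum_{b\in B}b\cdot x_b$. So $g=B\cdot g+1$, and hence $g=B^*$. In a row $s\in A\cup\{\triangleright\}$, termination and the letters of $B$ are either all allowed or all forbidden. These $x_s$ therefore form a $g$-solution of $S\times T$. Lemma 3.2 gives $x_\triangleright=N_\triangleright(S,T)\cdot B^*$.

*Second kind.* Let $S'$ be $S\cup A$ if $\triangleright\in S$, and $S$ otherwise. Put $F:=(S'\times T)\cup(B\times A)$. For $s\in B\cup\{\triangleright\}$ let
$$y_s:=\chi\bigl((s,\triangleleft)\notin S\times T\bigr)+\sum_{b\in B,\ (s,b)\notin S\times T}b\cdot x_b .$$
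Then $y_b=x_b$ for $b\in B$. So $y$ solves $S\times T$, and $y_\triangleright=N_\triangleright(S,T)$. All $x_s$ with $s\in A\cup\{\triangleright\}$ equal $\sum_{a\in A}a\cdot x_a+y_\triangleright$. Hence $x_\triangleright=A\cdot x_\triangleright+y_\triangleright$, and RSP\* gives $x_\triangleright=A^*\cdot N_\triangleright(S,T)$. ∎

**Proposition 5.3.** *Every expression is representable.*

*Proof.* We show closure under all operators. Product, renaming and sequential composition are covered by Lemmas 3.5(2) and 5.2.

*Constants and sums.* Let $t\in\{0,1\}$. The expression $t+\sum_i a_i\cdot\langle G_i\rangle$ is representable: add a new start vertex to the disjoint union of the $G_i$, and use Lemma 3.5(1) and (3). Conversely, every representable expression has this form by Lemma 3.5(1). This covers $0$, $1$, $a$ and $+$.

*Star.* Write a representable $e$ as $t+f$ in this way, with $f$ representable and non-terminating. Milner's axioms give $e^*=f^*$. Let $z:=\langle\mathcal C(f^*)\rangle$. Then $f\cdot z+1$ is representable and bisimilar to $z$. By soundness, Lemma 3.5(1) and Proposition 4.3, $z=f\cdot z+1$. So $z=f^*$ by RSP\*. In particular, all sequential expressions are representable.

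*Padding.* Let $e=K(F_G)[\lambda]$, with the edge set of $G$ disjoint from $I$. By (I), $e{\uparrow}I$ is a renaming of a product of expressions $N_\triangleright(S,T){\uparrow}I$. By Lemma 2.5 these equal sequential expressions.

*Parallel composition.* Axiom (D) reduces this to the preceding cases. ∎

**Proof of Theorem A.** Every expression has a finite chart, and every chart $G$ is denoted by $\langle G\rangle$. Soundness is Proposition 2.4. Suppose $e\sim f$. By Proposition 5.3, $e=\langle G\rangle$ and $f=\langle H\rangle$ for some charts $G,H$. By soundness and Lemma 3.5(1), $G\sim H$. So $e=f$ by Proposition 4.3. ∎

As in [11], a *provable solution* of a chart is a family of expressions that satisfies the equations of Lemma 3.5(1). Its members are bisimilar to the corresponding vertices. We can therefore drop the LEE condition from coinductive proofs over charts.

**Corollary 5.4.** *In $\mathsf{pMil}$, any two provable solutions of any chart are provably equal.*

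## 6 Expressibility over finite signatures

Canonical expressions use one auxiliary action for each edge. We first show that the number of actions need depend only on the out-degree.

**Proposition 6.1.** *Let $G$ be a chart over $A$ of out-degree at most $d$. Then $G\sim e\parallel_\Gamma f$ for two regular expressions $e,f$ over an alphabet with $6d|A|$ letters.*

*Proof.* Number the vertices $0,\dots,N-1$, and number the edges leaving each vertex from $\{1,\dots,d\}$. Encode paths from the start vertex letter by letter. The edge at position $bN+m$, where $0\le m<N$, is encoded by:

- its number and its label;
- a bit saying whether the path's vertex at position $bN$ has number $m$;
- a *mark*, which is $b\bmod2$ if $m=0$, and blank otherwise.

The tree of encodings, relabelled by the edge labels, is the unfolding of $G$. A block of $N$ letters beginning with a non-blank mark identifies its first vertex. So a factor that begins with such a block determines the current vertex and the legal next letters.

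For $i\in\{0,1\}$, let $T_i$ be the deterministic tree of factors of encodings that begin with mark $i$ and have length at most $2N$. Its root does not terminate. A node of depth $N,\dots,2N-1$ terminates iff the current vertex does. All other nodes terminate. Let $T$ be the tree of encodings of length at most $N$. Its nodes of depth $N$ terminate, and the others do so iff the current vertex does. Write these finite trees as star-free expressions, and put $e_0:=T_0^*$ and $e_1:=T\cdot T_1^*$.

By induction, after an encoding of length $bN+m$ the product $e_0\sqcap e_1$ is in the following unique state. Let $i=(b+1)\bmod 2$.

- Component $i$ is at depth $N+m$ of $T_i$, or at depth $m$ of $T$ if $b=0$. It terminates iff the current vertex does. It offers exactly the legal letters, and possibly letters with mark $i$ that start a new iteration.
- The other component is at depth $m$ of its tree, or about to start an iteration if $m=0$. It terminates, offers all legal letters, and offers no letter with mark $i$.

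So the product terminates correctly and offers exactly the legal letters, each of which preserves this description. Renaming it by the edge labels gives a process bisimilar to $G$. The renaming can be absorbed into $\Gamma$. ∎

We now show that no finite signature works for all out-degrees. Fix a finite action set containing $a$ and $b$. The *menu* of a vertex records the labels of its outgoing edges and whether it terminates.

**Definition 6.2 (finite-state operators).** A *finite-state operator* of arity $r\ge0$ has finitely many control states, one of them initial. For each control state and list of $2r$ menus, it specifies a termination bit and a set of *moves*. A move consists of an action, a next control state, and an instruction for each argument. An instruction consists of a reset bit and either an action or "wait".

Applied to charts $G_1,\dots,G_r$, the operator yields a chart with vertices $(c,v_1,\dots,v_r)$, starting from the initial control state and the start vertices. Termination and moves are determined by $c$, the menus of the $v_i$, and the menus of the start vertices. To execute a move, first return each argument whose reset bit is set to its start vertex. Then follow an edge with the prescribed action in each argument that does not wait. Every such execution yields an edge, labelled by the action of the move.

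These operators preserve bisimilarity. Up to bisimilarity, they include all operators of Definition 2.1 over the fixed action set. For example, the star either continues its argument, or resets it and takes a first step if its menu shows termination. What the definition excludes is unbounded control and the duplication of a running argument.

Fix a finite set of such operators. For a closed term, a *configuration* is a vertex of its chart. It assigns a control state to every node of the syntax tree. A *piece* is a single node, a subtree, or the union of the subtrees at the first $i\geq 1$ children of a node. Every piece with more than one node is a disjoint union of two pieces. Given a piece $U$, we write configurations as $(x,y)$, with $x$ on $U$ and $y$ on its complement.

**Lemma 6.3.** *There is an integer $\kappa\ge2$, depending only on the operators and bounding their numbers of control states, with the following property. For every term and piece $U$ there are relations $\xrightarrow{c,\sigma}$ on the two parts of configurations, for actions $c$ and $1\le\sigma\le\kappa$, such that:*

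1. *$(x,y)\xrightarrow{c}(x',y')$ iff $x\xrightarrow{c,\sigma}x'$ and $y\xrightarrow{c,\sigma}y'$ for some $\sigma$.*
2. *If $U$ is the disjoint union of pieces $U_1,U_2$, then each set $\{x'\mid x\xrightarrow{c,\sigma}x'\}$ is a union of at most $\kappa$ products $X_1\times X_2$, where $X_i$ is a set of assignments on $U_i$.*

*Proof.* Describe a step by putting a *signal* on each edge of the syntax tree. It consists of the current menu and the start menu of the subterm below, and the instruction given to that subterm. The root receives the instruction to perform $c$ without a reset.

Correctness of this description is a conjunction of conditions on single nodes. Each node reports the menus determined by its control and its children's menus. It passes a reset on to all children. It then either waits with all of them, or chooses a move with the requested action and issues its instructions. Each condition involves only the old and new control state of the node and the adjacent signals.

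At most $r+1$ tree edges leave a piece, where $r$ is the maximal arity. Choose $\kappa$ to bound also the number of ways of putting signals on $r+1$ edges. Let $\sigma$ encode the signals on the boundary of $U$. On either side, let $\xrightarrow{c,\sigma}$ say that the interior signals can be chosen to satisfy that side's conditions. This gives (1). Fixing also the signals between $U_1$ and $U_2$ gives (2). ∎

We next construct the inexpressible chart. For $n\ge1$, let $w_n$ be the word $b\,a^{\lfloor\log_2n\rfloor}$ followed by the binary expansion of $n$, written with $b$ for 1 and $a$ for 0. None of these words is a prefix of another, and $|w_n|\le2\log_2(2n)$.

A *certificate for $n$* is a pair of $n$ and a sequence in $\{1,\dots,\kappa\}^{|w_n|}$. One part of a configuration *accepts* it if that part has a path along $w_n$ with these values of $\sigma$. By Lemma 6.3(1):

> (∗) $(x,y)$ has the trace $w_n$ iff $x$ and $y$ accept a common certificate for $n$.

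The numbers $n\le T$ have at most $\omega(T):=T(2T)^{\lceil2\log_2\kappa\rceil}$ certificates in total. For a parameter $\ell\ge1$, put
$$d:=2^\ell,\qquad D:=\omega(12\ell),\qquad \rho(r):=\omega(4r^4\ell^2),$$
$$r_0:=2D+1,\qquad r_1:=\kappa\,\rho(r_0),\qquad r_2:=\kappa\,\rho(2r_1).$$
Since $\rho(2r_2)$ is a polynomial in $\ell$, we can fix $\ell$ so that $d>\kappa\,\rho(2r_2)$. Then $3\le r_0\le r_1\le r_2<d$ and $r_1>\kappa$.

Let $\Omega$ be the set of certificates for $2,4,\dots,12\ell$, so that $|\Omega|\le D$. For $\alpha,\beta\subseteq\Omega$ put
$$\alpha\star\beta:=\{i\mid\alpha\cap\beta\text{ contains a certificate for }2i\}.$$
For families $\mathcal A,\mathcal B$ of subsets of $\Omega$, put $\mathcal A\star\mathcal B:=\{\alpha\star\beta\mid\alpha\in\mathcal A,\ \beta\in\mathcal B\}$.

**Lemma 6.4.** *There is an injective map $\mathrm{code}$ from $\{0,\dots,d-1\}^2$ to the subsets of $\{1,\dots,6\ell\}$ such that, whenever $\mathcal A\star\mathcal B$ is contained in its range,*
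$$|\mathcal A\star\mathcal B|\le D(|\mathcal A|+|\mathcal B|).$$

*Proof.* Choose the $d^2$ values independently and uniformly among the $d^6$ subsets. A collision has probability at most $d^4/(2d^6)\le1/8$.

There are at most $2^{(D+1)s}$ pairs $(\mathcal A,\mathcal B)$ with $|\mathcal A|+|\mathcal B|=s$. A given family of more than $Ds$ subsets lies in the range with probability at most $(d^2/d^6)^{Ds}\le2^{-4Ds}$. So the inequality fails with probability at most $\sum_{s\ge1}4^{-s}=1/3$. The two probabilities sum to less than 1. ∎

The chart $\mathcal H$ has *main vertices* $(j,k)$ for $0\le j,k<d$, start vertex $(0,0)$, and edges $(j,k)\xrightarrow{a}(k,k')$ for all $k'$. From $(j,k)$ there is also a separate path spelling $w_n$ for each of its *tags* $n$. These are:

- $2i$, for $i\in\mathrm{code}(j,k)$;
- the *residue tags* $2(m^2+(k\bmod m))+1$, for $1\le m\le d$.

No vertex terminates. A residue tag determines both $m$ and $k\bmod m$, and is at most $4m^2$. A main vertex has the trace $w_n$ iff $n$ is one of its tags. In particular, distinct main vertices are not bisimilar.

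Suppose that a closed term is bisimilar to $\mathcal H$. Call a configuration *good* if it is bisimilar to a main vertex $(j,k)$. Then $(j,k)$ is its *value* and $k$ is its *colour*. For a piece $U$, a *good rectangle* is a nonempty product $X\times Y$ of good configurations. Its *rows* are the sets $\{x\}\times Y$, and its *columns* are the sets $X\times\{y\}$.

**Lemma 6.5.** *Let $X\times Y$ be a good rectangle, and let $r\ge3$.*

1. *It has at most $D(|X|+|Y|)$ values.*
2. *If every row and column has at most $r$ colours, it has at most $\rho(2r)$ colours.*
3. *There is $Y'\subseteq Y$ with $|Y'|\le\rho(r)$ such that every row with at least $r$ colours has at least $r$ colours on $Y'$.*

*Proof.* (1) Let $\alpha(x)$ and $\beta(y)$ be the sets of certificates in $\Omega$ accepted by $x$ and $y$. By (∗), the code of the value of $(x,y)$ is $\alpha(x)\star\beta(y)$. Apply Lemma 6.4.

For the other parts, we note that any set of at most $r$ colours is *separated* by some modulus $m\le\min(d,r^2\ell)$, meaning that their residues are distinct. Indeed, $\mathrm{lcm}(1,\dots,n)\ge2^n$ for $n\ge9$ [19], while the product of their positive differences is less than $2^{r^2\ell}$. So some $m\le r^2\ell$ divides none of the differences. If $m>d$, use $d$ instead. The residue tags with moduli at most $r^2\ell$ have at most $\rho(r)$ certificates.

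(2) For each colour $k$ that occurs, choose a configuration $(x_k,y_k)$ of that colour. Choose a modulus $m_k\le(2r)^2\ell$ separating the at most $2r$ colours in its row and column. Choose a certificate, accepted by $x_k$ and $y_k$, for its residue tag modulo $m_k$.

Suppose $k$ and $k'$ receive the same certificate. Then $m_k=m_{k'}$. By (∗), the colour $k''$ of $(x_k,y_{k'})$ is congruent to both $k$ and $k'$. Separation in the row of $x_k$ gives $k''=k$, and separation in the column of $y_{k'}$ gives $k''=k'$. So different colours receive different certificates.

(3) Consider the certificates for residue tags with moduli at most $r^2\ell$. For each one accepted by some member of $Y$, put one such member into $Y'$. Given $r$ colours in the row of $x$, choose a separating modulus. Each of the $r$ residue tags has a certificate accepted by $x$ and by a member of $Y$, and hence by a member of $Y'$. By (∗), all $r$ residues occur on $\{x\}\times Y'$. ∎

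**Proof of Theorem B.** Call a piece $U$ *heavy* if there are $r_1$ good configurations of distinct colours that agree outside $U$. The whole tree is heavy, since all $d$ colours occur. A single node is not heavy, since $r_1>\kappa$. We obtain a contradiction by showing that if a heavy piece $U$ is the disjoint union of pieces $U_1,U_2$, then one of these is heavy.

Let $(x_i,y)$, for $1\le i\le r_1$, be good with distinct colours $k_i$. The $a$-successors of $(x_i,y)$ are good, and their values are exactly the $d$ pairs $(k_i,k')$. By Lemma 6.3(1), for some $\sigma_i$ the good rectangle
$$\{x'\mid x_i\xrightarrow{a,\sigma_i}x'\}\times\{y'\mid y\xrightarrow{a,\sigma_i}y'\}$$
has at least $d/\kappa>\rho(2r_2)$ colours. Keep $n:=\rho(r_0)=r_1/\kappa$ indices with the same $\sigma_i$. Their rectangles have the form $X_i\times Y$ for one set $Y$. By Lemma 6.5(2), each has a row or a column with more than $r_2$ colours.

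Suppose that each has such a row $\{x_i'\}\times Y$. Values in different rows differ in their first coordinate. So these $n$ rows are distinct, and together they form a good rectangle. By Lemma 6.5(3), its restriction to some set of at most $n$ columns still has at least $nr_0>2Dn$ values. This contradicts Lemma 6.5(1).

Hence some column $X_i\times\{y'\}$ has more than $r_2=\kappa\,\rho(2r_1)$ colours. By Lemma 6.3(2), it contains a set $Z_1\times Z_2\times\{y'\}$ with more than $\rho(2r_1)$ colours, where $Z_1,Z_2$ are sets of assignments on $U_1,U_2$. This is a good rectangle for $U_1$. By Lemma 6.5(2), it has a column or a row with more than $r_1$ colours. In the first case $U_1$ is heavy, and in the second case $U_2$ is. ∎

**Corollary 6.6.** *For no finite action set containing $a,b$ does ACP with $0$, $1$ and Kleene star express all charts over $\{a,b\}$. Likewise, for every $k$ there is a chart over $\{a,b\}$ such that each parallel star expression denoting it has a subexpression over more than $k$ letters.*

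*Proof.* The first claim is an instance of Theorem B. For the second, alphabets of size at most $k$ can be renamed injectively into one finite set containing $a,b$. Over this set there are finitely many operators. ∎

## 7 Conclusion

We asked whether Milner's fixed-point rule, which for regular expressions corresponds to LEE-shaped coinduction [11], remains adequate when the language can express all finite-state processes. We obtained the following results.

- With finitely many equation schemes for synchronising parallel composition, RSP\* is complete for bisimilarity.
- In the resulting system, provable solutions are provably unique for charts of every shape.
- No finite set of finite-state operators expresses all charts over two letters.
- Charts over a fixed alphabet and of bounded out-degree are expressible over a finite signature, with two sequential components.

Two questions remain open here.

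▷ Does Theorem B extend to operators that preserve finiteness but may duplicate a running argument?

▷ Does Theorem A extend to abstraction and rooted branching bisimilarity, with a guarded form of RSP\* as the only fixed-point rule?

## Appendix: Proof of Proposition 2.4

Bisimilarity is a congruence, because its closure under the operators is a bisimulation by the rules of Definition 2.2. The soundness arguments for Milner's axioms [18] do not depend on the syntax of the processes substituted into them. For RSP\*, suppose that $e\sim f\cdot e+g$ and that $f$ does not terminate. The pair $(e,f^*\cdot g)$, all pairs $(h\cdot e,(h\cdot f^*)\cdot g)$ and the identity then form a bisimulation up to $\sim$.

Product and renaming act on charts as $G\times H$ and $G[R]$. Let $G^I$ be $G$ with an $i$-loop added at every vertex, for each $i\in I$. Then $e{\uparrow}I$ has the termination and first steps of $e$, and continues in $\mathcal C(e)^I$. Hence $I^*\cdot(e{\uparrow}I)\sim\mathcal C(e)^I$.

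For (P1), (R1)–(R3), (I) and (D), relate the states of the two sides in which the argument processes are at the same vertices. For (I), also record whether a first step has occurred. Both sides terminate iff all arguments do, and their transitions agree. For example, either side of (R3) performs $a$ exactly when $e$ performs $a$ and $f$ performs some $b$ with $\varphi(b)=a$. In (D), before renaming by $\Gamma$, a letter $(b,\bullet)$ moves $f$ and is an idle loop for $g$. A letter $(\bullet,c)$ does the reverse, and $(b,c)$ moves both.

The equations (P2), and the clauses of (H) for $0$, $1$, letters and $+$, follow by comparing first steps. For the remaining clause of (H), take the identity and all pairs $(\Phi(e\cdot f),\Phi(e)\cdot\Phi(f))$. In the case of padding, add these pairs with both sides prefixed by $I^*$. This is a bisimulation up to $\sim$.

In (X), both sides terminate iff all four arguments do. A step labelled in $A$ is a joint step of $e$ and $e'$, and leads to another instance of (X). Since $A$ and $B$ are disjoint, a step labelled in $B$ requires both $e$ and $e'$ to terminate, and is a joint step of $f$ and $f'$. It leads to a pair $(f_1\sqcap f_1')[k]$ and $f_1[k]\sqcap f_1'[k]$, whose charts are isomorphic. ∎
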